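\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator*{\avg}{avg}

\title{Tight Pass--Space Tradeoffs for $\eps$-Kernels on Dynamic Streams}
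\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\eps$-kernel of a point set in $\R^d$ is a subset that preserves its width in every direction up to a factor $1-\eps$. For fixed $d$, kernels of size $O(\eps^{-(d-1)/2})$ exist, and nearly the same space suffices to find one on an insertion-only stream. Andoni and Nguyen, and then Chan, showed that widths and kernels can be computed in polylogarithmic space for constant $\eps$ even when points are deleted. The correct dependence on $\eps$ under deletions has remained open.

We determine this dependence in every fixed dimension and for every fixed number of passes. Up to polylogarithmic factors, the space needed to compute an $\eps$-kernel in $p$ passes over a dynamic stream is
\[
\eps^{-\gamma_p},\qquad\text{where}\qquad \gamma_p=\frac{d-1}{2}\cdot\frac{1}{1-\left(\frac{2}{d+1}\right)^p}.
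\]
Thus deletions cost a factor $1/\eps$ in one pass and a polynomial factor in any constant number of passes. We show that $\Theta(\log\log\frac1\eps)$ passes are necessary and sufficient to match the insertion-only bound. We also show that $\tilde\Theta(\eps^{-(d+1)/2})$ bits are necessary and sufficient to approximate the width, the diameter, or the radius of the minimum enclosing ball in one pass. For width and diameter, this bound is attained by a deterministic linear sketch.
\end{abstract}

\section{Introduction}
Many basic measures of a point set $P\subset\R^d$, such as its width, its diameter, and the radius of its smallest enclosing ball, describe how far $P$ extends in different directions. Agarwal, Har-Peled and Varadarajan~\cite{AHV04} introduced a single summary for all of them. The \emph{directional width} of $P$ along a vector $u$ is
\[
\omega(u,P)=\max_{x\in P}\ip{u}{x}-\min_{x\in P}\ip{u}{x},
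\]
and a subset $Q\subseteq P$ is an \emph{$\eps$-kernel} if $\omega(u,Q)\ge(1-\eps)\,\omega(u,P)$ for all $u$. In fixed dimension every point set has an $\eps$-kernel of size $O(\eps^{-(d-1)/2})$, and this is optimal~\cite{AHV04,Cha06,YAPV08}. If the points arrive in an insertion-only stream, a kernel can be maintained with only a logarithmic overhead in space~\cite{Zar11}.

In a \emph{dynamic} stream, points of the grid $\{0,\ldots,U\}^d$ are both inserted and deleted. This is a serious obstacle for extent problems, since a point deep inside the convex hull may become extreme after later deletions. Whether the width can be approximated at all in this model was a question on the 2009 Kanpur list of open problems. Andoni and Nguyen~\cite{AN16} answered it with a sketch that stores moments of the points. Chan~\cite{Cha16} extended their polynomial method to produce an $\eps$-kernel.

These algorithms use polylogarithmic space for constant $\eps$, but they do not determine the exponent of $1/\eps$, which is the main measure of efficiency for kernels. Approximating a maximum over $n$ points by a power sum takes degree about $\eps^{-1}\log n$, and the moments of that degree occupy more than $\eps^{-(d+1)}$ bits. To our knowledge, no lower bound with an exponent above the kernel size was known in general dimension. It was therefore open how much deletions cost, and whether a few extra passes remove that cost.

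\subsection{Our Contributions}
We answer both questions. Throughout, $d\ge2$ is fixed, $n$ bounds the number of points, and $\tO(\cdot)$ hides factors polynomial in $\log(nU/\eps)$. Define
\begin{equation}\label{eq:gamma}
q=\frac{2}{d+1},\qquad \gamma_p=\frac{1}{q+q^2+\cdots+q^p}=\frac{d-1}{2(1-q^p)}.
\end{equation}
In particular $\gamma_1=\frac{d+1}{2}$. In the plane the exponents are $\frac32,\frac9{10},\frac{27}{38},\ldots$ and tend to $\frac12$. In three dimensions they are $2,\frac43,\frac87,\ldots$ and tend to $1$.

\begin{theorem}
For every $p\ge1$, there is a $p$-pass algorithm on dynamic streams that outputs an $\eps$-kernel of size $O(\eps^{-(d-1)/2})$ with high probability. It uses $\tO(\eps^{-\gamma_p})$ bits of space. (See Theorem~\ref{thm:upper}.)
\end{theorem}

Our main result is that each of these exponents is optimal. The lower bound holds for arbitrary randomized algorithms and for streams of length $\poly(1/\eps)$. It holds even if the algorithm does not have to output any points.

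\begin{theorem}
Fix $p\ge1$. Suppose that a $p$-pass algorithm on dynamic streams is given a direction $u$ after its last pass, and returns a $(1\pm\eps)$-approximation of $\omega(u,P)$ with probability at least $\frac23$. Then it uses $\Omega(\eps^{-\gamma_p})$ bits of space. (See Theorem~\ref{thm:lower}.)
\end{theorem}

\paragraph{Matching the insertion-only bound.}
Since $\gamma_p>\frac{d-1}{2}$, no constant number of passes removes the cost of deletions. Our bounds are explicit in $p$, so they also show how many passes do.

\begin{theorem}
The number of passes needed to compute an $\eps$-kernel of a dynamic stream in $\tO(\eps^{-(d-1)/2})$ bits of space is $\Theta(\log\log\frac1\eps)$. (See Corollary~\ref{cor:passes}.)
\end{theorem}

\paragraph{Width, diameter and enclosing ball.}
The problem studied in~\cite{AN16} asks for a single number, which might be easier to compute than a kernel. In one pass it is not.

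\begin{theorem}
In one pass over a dynamic stream, $\tilde\Theta(\eps^{-(d+1)/2})$ bits are necessary and sufficient for a $(1\pm\eps)$-approximation of the width, the diameter, or the radius of the minimum enclosing ball. For the width and the diameter, the algorithm can be made deterministic. (See Corollary~\ref{cor:extent}, Theorem~\ref{thm:det} and Theorem~\ref{thm:scalar}.)
\end{theorem}

We do not optimize logarithmic factors. We also do not settle the complexity of these three single-number problems for $p\ge2$ passes, where we prove only the upper bound $\tO(\eps^{-\gamma_p})$. High dimensions behave quite differently; see~\cite{PSW26} for recent lower bounds on the diameter.

\subsection{Techniques}
\paragraph{Sampling by polynomials.}
A kernel must be accurate even in directions where $P$ is extremely thin, and those directions are known only when the stream ends. Moments are suited to this situation, as observed in~\cite{AN16,Cha16}, because they determine $\sum_{x\in P}g(x)$ for any polynomial $g$ of bounded degree chosen afterwards. To recover actual points, we use a sampler that receives $g$ after the stream and returns a point where $|g|$ is large. Sampling after a linear map that is chosen in post-processing, with a fresh copy of the sketch for each adaptive round, is a technique of Mahabadi, Razenshteyn, Woodruff and Zhou~\cite{MRWZ20}. We need only a crude version, which we prove directly from precision sampling~\cite{AKO11,JST11} and bit tests~\cite{CM05}.

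We query the sampler with Chebyshev polynomials, which amplify a gap of $\eps$ at degree about $\eps^{-1/2}$. Chan~\cite{Cha17} used this saving for kernels, diameter and other low-dimensional problems, following~\cite{Val15,ACW16}. There are then about $\eps^{-d/2}$ moments of about $\eps^{-1/2}$ bits each. Our one-pass upper bound is a combination of these known ideas. The tradeoff and the lower bounds are the main new content.

\paragraph{Additional passes.}
After an affine normalization, a kernel consists of approximate nearest neighbors of a net of sites surrounding $P$~\cite{Dud74,AHV04,Cha06,YAPV08}. Accuracy $\delta$ requires $\delta^{-(d-1)/2}$ sites. A kernel of accuracy $\delta'$ from the previous pass leaves only $O(\delta'/\delta)$ candidate distances for each site that matters. Giving every pass the same budget $\delta^{-(d-1)/2}\cdot\delta'/\delta$ leads to~\eqref{eq:gamma}.

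\paragraph{Lower bounds.}
Take $t$ parallel copies of a paraboloid and divide each into about $t^{(d-1)/2}$ caps. If all copies above a random one are deleted, the caps of that copy are exposed. A one-pass algorithm cannot anticipate which copy this will be, so it needs a bit for every cap of every copy. For more passes, we put an independent scaled instance inside each cap.

This gives a communication game on a tree. It belongs to the family of multi-player tree pointer jumping problems~\cite{CCM08}, with the extra knowledge of augmented indexing~\cite{MNSW98} so that players can perform deletions. Augmented trees were used for dynamic graph streams by Assadi, Kol and Zhang~\cite{AKZ24}. Pointers that select many subinstances at once appear in the hierarchical embeddings of~\cite{AKNS24}, and~\cite{ABKNS25} combines the two ideas for matchings. We give a direct analysis of our game that loses only a constant factor for fixed $p$. The difficulty is that the many relevant pointers on a level are nearly uniform only one at a time, and not jointly. We handle this with a hybrid argument that reveals the earlier pointers together with all data below the later ones.

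\paragraph{Paper Organization.}
Section~\ref{sec:sampler} gives the sampler, and Section~\ref{sec:kernel} uses it to compute kernels. Section~\ref{sec:apps} treats extent measures and the deterministic sketch. Section~\ref{sec:lower} contains the lower bounds.

\subsection{Preliminaries}
Logarithms are in base two, $\norm{\cdot}$ is the Euclidean norm, and $0<\eps<\frac12$. Hidden constants may depend on $d$. An event has \emph{high probability} if it fails with probability at most $(\eps/(nU))^c$ for a constant $c$ of our choice.

A dynamic stream inserts and deletes points of $\{0,\ldots,U\}^d$. Multiplicities are never negative and always sum to at most $n$. We write $f_x$ for the final multiplicity of $x$, and $P=\{x:f_x>0\}$. The space of an algorithm is the number of bits it keeps between updates, and its answer is computed from its final state.

The \emph{width} and \emph{diameter} of $P$ are the minimum and maximum of $\omega(u,P)$ over unit vectors $u$. We write $\rad(P)$ for the radius of the smallest ball containing $P$, and $h(u,P)=\max_{x\in P}\ip ux$.

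Let $T_D$ be the Chebyshev polynomial of degree $D$, and put $D(\delta)=\lceil\delta^{-1/2}\log(4n)\rceil$.

\begin{observation}\label{obs:cheb}
Let $0<\delta\le1$ and $D=D(\delta)$. Then $|T_D(z)|\le1$ for $|z|\le1$, and $|T_D(z)|\ge2n$ for $|z|\ge1+\delta$.
\end{observation}
\begin{proof}
The first bound follows from $T_D(\cos\theta)=\cos D\theta$. For $|z|\ge1+\delta$,
\[
|T_D(z)|\ge\tfrac12\big(|z|+\sqrt{z^2-1}\big)^D\ge\tfrac12(1+\sqrt\delta)^D\ge\tfrac12\,2^{D\sqrt\delta}\ge2n.\qedhere
\]
\end{proof}

\begin{definition}[Bias]
Let $A$ be a random variable with values in a set of size $\tau$. We write $\bias(A\mid B)$ for the expectation, over $B$, of the total variation distance between the conditional law of $A$ and the uniform law on that set.
\end{definition}

By convexity, adding variables to the conditioning cannot decrease the bias. By the inequalities of Pinsker and Jensen,
\begin{equation}\label{eq:pinsker}
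\bias(A\mid B)^2\le\log\tau-H(A\mid B).
\end{equation}
If $A$ is a bit, no function of $B$ predicts it with probability above $\frac12+\bias(A\mid B)$.

\section{Polynomial Sampler}\label{sec:sampler}
In this section we give a linear sketch that receives a polynomial $g$ after the stream and finds a point of $P$ where $|g|$ is large.

\paragraph{High level idea.}
We multiply each point by a random heavy-tailed weight. With noticeable probability, one point then carries nearly all of the weighted sum of $g^2$. Its coordinates can be read one bit at a time by restricting the sum to the points with a given bit set. All these sums can be computed from moments, so $g$ is not needed during the stream.

\subsection{Algorithm Description}
The \emph{moment table of degree $D$} of an integer vector $(c_x)$ lists the sums $\sum_xc_xx^\alpha$ for all monomials $x^\alpha$ of degree at most $D$. It is linear in $c$, and it determines $\sum_xc_xg(x)$ for every polynomial $g$ of degree at most $D$. It has $O((D+1)^d)$ entries, each an integer of absolute value at most $U^D\sum_x|c_x|$.

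Encode grid points by $B=d\lceil\log(U+1)\rceil$ bits. Let $K$ be the least power of two with $K\ge(16Bn)^2$, and let $L=1+\ln K$. Since $L\le\sqrt K$, we have $16BLn\le K$.

\begin{algorithm}[!htb]
\caption{One trial of the polynomial sampler of degree $D$}\label{alg:trial}
\begin{algorithmic}[1]
\State Choose pairwise independent uniform $\xi_x\in\{1,\ldots,K\}$, and let $w_x=\lfloor K/\xi_x\rfloor$.
\State \textbf{During the stream:}
\State Maintain the moment table of degree $2D$ of $(w_xf_x)$.
\State For each $i\le B$, maintain the same table for the points whose $i$th bit is $1$.
\State \textbf{On a query $g$ of degree at most $D$:}
\State Compute $\Phi=\sum_xw_xf_xg(x)^2$, and its part $\Phi_i$ from the points whose $i$th bit is $1$.
\If{$\Phi=0$} \Return ``$g$ vanishes on $P$''.
\EndIf
\If{$\min(\Phi_i,\Phi-\Phi_i)>\Phi/(2B)$ for some $i$} \Return FAIL.
\EndIf
\State \Return the point whose $i$th bit is $1$ exactly when $\Phi_i>\Phi/2$.
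\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
\begin{lemma}\label{lem:sampler}
For every $D\ge0$, there is a linear sketch of $\tO((D+1)^{d+1})$ bits with the following guarantee. Let $g$ be a polynomial of degree at most $D$, chosen independently of the randomness of the sketch. If $g$ vanishes on $P$, the sketch reports this. Otherwise, with high probability it returns a point $x\in P$ with
\[
|g(x)|\ge\frac{1}{\sqrt{2n}}\max_{y\in P}|g(y)|.
\]
It never returns a point outside $P$.
\end{lemma}
\begin{proof}
Consider one trial of Algorithm~\ref{alg:trial}. All weights are positive, so $\Phi=0$ exactly when $g$ vanishes on $P$. If the trial returns $x$, then the points that differ from $x$ in some bit contribute at most $B\cdot\Phi/(2B)=\Phi/2$ to $\Phi$. Hence $x$ contributes a positive amount, and $x\in P$.

Let $a_x=f_xg(x)^2$ and $A=\sum_xa_x>0$. Call $x\in P$ \emph{good} if $g(x)^2\ge A/(2n)$. Every good point satisfies the required inequality, and the good points contribute at least $A/2$ to $A$. For a good $x$, let $m_x=\lceil4BLA/a_x\rceil$, so that $m_x\le8BLA/a_x\le16BLn\le K$. Let $\mathcal E_x$ be the event that
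\[
w_x\ge m_x\qquad\text{and}\qquad\sum_{y\ne x}w_ya_y\le2LA.
\]
The first condition has probability $\lfloor K/m_x\rfloor/K\ge1/(2m_x)$. We have $\mathbb E[w_y]\le L$, and by pairwise independence this remains true for $y\neq x$ given the first condition. Markov's inequality gives
\[
\Pr[\mathcal E_x]\ge\frac1{4m_x}\ge\frac{a_x}{32BLA}.
\]
On $\mathcal E_x$, the point $x$ contributes at least $2B$ times as much to $\Phi$ as all other points together, so the trial returns $x$. In particular these events are disjoint, and a trial returns a good point with probability at least $1/(64BL)$.

We run $O(BL\log(nU/\eps))$ independent trials and output the returned point with the largest $|g|$. Each trial stores $B+1$ tables and a seed of $O(B+\log K)$ bits.
\end{proof}

Chebyshev polynomials turn this weak guarantee into an accurate one.

\begin{lemma}\label{lem:min}
For $0<\delta\le1$, there is a linear sketch of $\tO(\delta^{-(d+1)/2})$ bits with the following guarantee. Let $\phi$ be a polynomial of degree at most two with $\phi(P)\subseteq[0,1]$, chosen independently of the randomness of the sketch. If $P\ne\emptyset$, then with high probability the sketch returns $x\in P$ with $\phi(x)\le\min_P\phi+2\delta$.
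\end{lemma}
\begin{proof}
Let $D=D(\delta)$ and use Lemma~\ref{lem:sampler} with degree $2D$. For each multiple $a$ of $\delta$ in $(0,1+2\delta)$, query $g_a=T_D(1+a-\phi)$. Output the returned point with the smallest $\phi$.

One of these values of $a$ lies in $[\min_P\phi+\delta,\min_P\phi+2\delta)$. For that value, Observation~\ref{obs:cheb} gives $\max_P|g_a|\ge2n$, so the returned point $x$ has $|g_a(x)|\ge\sqrt{2n}>1$. Every $y\in P$ with $\phi(y)\ge a$ has $1+a-\phi(y)\in[0,1]$, and thus $|g_a(y)|\le1$. Therefore $\phi(x)<a$.
\end{proof}

\section{Computing $\eps$-Kernels}\label{sec:kernel}
We assume $P\ne\emptyset$, which a counter can check. Let $\rho=3^d$ and $R=3d\rho$.

\subsection{Affine Normalization}
We first find coordinates in which $P$ is fat. We use the usual greedy simplex~\cite{BH01,AHV04}, and choose its vertices after the stream.

\begin{lemma}\label{lem:normal}
There is a linear sketch of $\tO(1)$ bits from which, with high probability, we can compute a point of $P$ and an affine map $\lambda:\R^d\to\R^k$, with $k\le d$, such that:
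\begin{enumerate}
\item $\lambda$ is a bijection from the affine hull of $P$ to $\R^k$;
\item $\norm{\lambda(x)}\le\rho$ for all $x\in P$;
\item $\omega(u,\lambda(P))\ge1/d$ for all unit vectors $u\in\R^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\lceil\log(2n)\rceil$. Keep $d+1$ independent sketches from Lemma~\ref{lem:sampler} of degree $2m$, and use each for one query. The query $g=1$ gives a point $x_0\in P$. Given $x_0,\ldots,x_{i-1}$ with affine hull $F_{i-1}\neq\R^d$, query the polynomial $\dist(x,F_{i-1})^{2m}$. If it vanishes on $P$, stop. Otherwise we obtain $x_i\in P$ with
\[
s_i:=\dist(x_i,F_{i-1})\ge\tfrac12\max_{x\in P}\dist(x,F_{i-1}).
\]
This ends with $P\subset F_k$ for some $k\le d$. Define $\lambda$ on $F_k$ by $x=x_0+\sum_{i=1}^k\lambda_i(x)(x_i-x_0)$, and extend it to $\R^d$ by orthogonal projection. The first property is immediate. The set $\lambda(P)$ contains the origin and the standard basis vectors, so $\omega(u,\lambda(P))\ge\max_i|u_i|\ge1/d$.

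Let $e_1,\ldots,e_k$ be the Gram--Schmidt orthonormalization of the vectors $x_i-x_0$. Then $\ip{x_i-x_0}{e_i}=s_i$, and $|\ip{y-x_0}{e_i}|\le2s_i$ for every $y\in P$. For $x\in P$, taking the inner product of $x-x_0$ with $e_i$ gives
\[
|\lambda_i(x)|\le2+2\sum_{j>i}|\lambda_j(x)|.
\]
Hence $1+\sum_{j\ge i}|\lambda_j(x)|\le3\big(1+\sum_{j>i}|\lambda_j(x)|\big)$, and so $\sum_j|\lambda_j(x)|\le3^k$.
\end{proof}

If $k=0$, then $P$ is a single point and we are done. Otherwise let $P'=\lambda(P)$. Call $Q\subseteq P'$ \emph{$\delta$-accurate} if $h(u,Q)\ge h(u,P')-\delta$ for all unit vectors $u$. By the third property, such a set is a $2d\delta$-kernel of $P'$. Affine bijections preserve kernels, so the corresponding points of $P$ form a $2d\delta$-kernel of $P$.

\subsection{The First Pass}
For $0<\delta\le1$, let $Z_\delta$ be a grid of \emph{sites} on the boundary of $[-2\rho,2\rho]^k$ such that every boundary point is within distance $\sqrt\delta$ of a site. We can take $|Z_\delta|=O(\delta^{-(d-1)/2})$. Every site is within distance $R$ of every point of $P'$.

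Part (b) of the next lemma is the standard nearest neighbor argument for kernels~\cite{Dud74,Cha06,YAPV08}. Part (a) is needed for the later passes.

\begin{lemma}\label{lem:site}
Let $u$ be a unit vector, and let $x\in P'$ maximize $\ip ux$. There is a site $z\in Z_\delta$ such that:
\begin{enumerate}
\item[(a)] $\norm{z-x}^2\le\dist(z,\conv P')^2+\delta$;
\item[(b)] every $y$ with $\norm{z-y}^2\le\norm{z-x}^2+\delta$ satisfies $\ip uy\ge\ip ux-\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ray from $x$ in direction $u$ meets the boundary of the cube at $x+tu$ for some $t\ge\rho\ge1$. Choose a site $z=x+tu+e$ with $\norm e^2\le\delta$.

The set $\conv P'$ lies in the halfspace $\{y:\ip{u}{y-x}\le0\}$, so $\dist(z,\conv P')\ge t+\ip ue\ge0$. Also $\norm{z-x}^2\le(t+\ip ue)^2+\norm e^2$. This proves (a).

For (b), let $v=y-x$. The hypothesis says that $\norm v^2-2\ip{v}{tu+e}\le\delta$. Therefore
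\[
-2t\ip uv\le\delta+2\ip ve-\norm v^2\le\delta+\norm e^2\le2\delta,
\]
and $\ip uv\ge-\delta$.
\end{proof}

\begin{lemma}\label{lem:first}
In one pass and $\tO(\delta^{-(d+1)/2})$ bits, with high probability we can compute $\lambda$ and a $\delta$-accurate set of size $O(\delta^{-(d-1)/2})$.
\end{lemma}
\begin{proof}
Maintain the sketch of Lemma~\ref{lem:normal}, and independently the sketch of Lemma~\ref{lem:min} with parameter $\delta/(2R^2)$. After the stream, compute $\lambda$ from the first sketch. For each $z\in Z_\delta$, query the second with $\phi(x)=\norm{z-\lambda(x)}^2/R^2$. By a union bound, we obtain for every site a point of $P'$ whose squared distance from it is within $\delta$ of the minimum. These points form a $\delta$-accurate set by Lemma~\ref{lem:site}(b).
\end{proof}

\subsection{Additional Passes}
\begin{lemma}\label{lem:refine}
Let $0<\delta\le\delta'\le1$. Given $\lambda$ and a $\delta'$-accurate set $Q$, one more pass gives a $\delta$-accurate set of size $O(\delta^{-(d-1)/2})$ with high probability. The pass uses $\tO(\delta'\delta^{-(d+1)/2})$ bits.
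\end{lemma}
\begin{proof}
For each $z\in Z_\delta$, let $a_z=\dist(z,\conv Q)^2$. Cover $[a_z-2R\delta',a_z+\delta]$ by $O(\delta'/\delta)$ intervals of the form $[i\delta,(i+1)\delta)$. For each interval, apply Lemma~\ref{lem:sampler} with $D=0$ and $g=1$ to the updates of those points $x$ for which $\norm{z-\lambda(x)}^2$ lies in the interval. This finds a point of $P$ for every interval that has one. For each site, keep the nearest point found, if any. There are $O(\delta^{-(d-1)/2}\cdot\delta'/\delta)$ sketches of $\tO(1)$ bits each.

Fix a unit vector $u$, and take $x$ and $z$ from Lemma~\ref{lem:site}. Since $Q\subseteq P'$, part (a) gives $\norm{z-x}^2\le a_z+\delta$. Since $Q$ is $\delta'$-accurate, $x$ is within distance $\delta'$ of $\conv Q$. As $\delta'\le\sqrt{a_z}\le R$, this gives
\[
\norm{z-x}^2\ge(\sqrt{a_z}-\delta')^2\ge a_z-2R\delta'.
\]
Thus $x$ belongs to one of the intervals of $z$. The point $y$ kept for $z$ then has $\norm{z-y}^2\le\norm{z-x}^2+\delta$, and part (b) gives $\ip uy\ge h(u,P')-\delta$.
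\end{proof}

\begin{theorem}\label{thm:upper}
For every $p\ge1$, there is a $p$-pass algorithm on dynamic streams that outputs an $\eps$-kernel of size $O(\eps^{-(d-1)/2})$ with high probability, using $\tO(\eps^{-\gamma_p})$ bits. For $p=\lceil2\log\log\frac4\eps\rceil$, the space is $\tO(\eps^{-(d-1)/2})$ bits.
\end{theorem}
\begin{proof}
Since $q\le\frac23$, we have $\gamma_p=\frac{d-1}2+O(q^p)$. For $p\ge2\log\log\frac4\eps$ we have $q^p\le1/\log\frac4\eps$, so $\eps^{-\gamma_p}=\Theta(\eps^{-(d-1)/2})$. It therefore suffices to prove the first statement for $p\le\lceil2\log\log\frac4\eps\rceil$.

Let $s=(2d/\eps)^{\gamma_p}$ and $\delta_r=s^{-(q+\cdots+q^r)}$, so that $\delta_0=1$ and $\delta_p=\eps/(2d)$. In pass $r$ we compute a $\delta_r$-accurate set, by Lemma~\ref{lem:first} if $r=1$ and by Lemma~\ref{lem:refine} otherwise. Since $\frac{d+1}2=\frac1q$, the space in pass $r$ is, up to logarithmic factors,
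\[
\delta_{r-1}\,\delta_r^{-1/q}=s^{-(q+\cdots+q^{r-1})}\cdot s^{1+q+\cdots+q^{r-1}}=s.
\]
The last set is $\eps/(2d)$-accurate, so it gives an $\eps$-kernel of $P$.
\end{proof}

Rounding each $\delta_r$ down to a power of two changes the space by a constant factor. All computations can then be done exactly with rational numbers, in time $\poly(1/\eps,\log(nU))$ per update and at the end of each pass.

\section{Applications}\label{sec:apps}
\subsection{Width, Diameter and Enclosing Ball}
\begin{corollary}\label{cor:extent}
The width, the diameter and $\rad(P)$ can be approximated within a factor $1\pm\eps$ with high probability, in $p$ passes and $\tO(\eps^{-\gamma_p})$ bits.
\end{corollary}
\begin{proof}
Compute an $\eps/2$-kernel $Q$ and report the same measure of $Q$. For the width and the diameter, the claim follows from the definitions. For every unit vector $u$ we also have
\[
h(u,P)\le h(u,Q)+\tfrac\eps2\,\omega(u,P)\le h(u,Q)+\eps\rad(P).
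\]
Hence $\rad(Q)\le\rad(P)\le\rad(Q)+\eps\rad(P)$.
\end{proof}

\subsection{A Deterministic Sketch for Directional Widths}
If we want only the directional widths, and not a subset of $P$, then the moments suffice without any sampling.

\begin{theorem}\label{thm:det}
There is a deterministic linear sketch of $O(\eps^{-(d+1)/2}\log^{d+1}n\log U)$ bits that determines, for every $u$, a number $\hat\omega(u)$ with $\omega(u,P)/(1+\eps)\le\hat\omega(u)\le\omega(u,P)$. In particular, it determines the width and the diameter within a factor $1+\eps$.
\end{theorem}
\begin{proof}
Let $D=D(\eps)$ and store the moment table of $(f_x)$ of degree $2D$. It has $O(D^d)$ entries of $O(D\log U)$ bits. Given $u$, call an interval $[a,b]$ with $a<b$ \emph{accepted} if
\[
\sum_xf_x\,T_D\!\left(\frac{2\ip ux-a-b}{b-a}\right)^2\le n.
\]
The table determines which intervals are accepted. Let $\hat\omega(u)$ be the infimum of their lengths.

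By Observation~\ref{obs:cheb}, every interval that contains all values $\ip ux$ for $x\in P$ is accepted, so $\hat\omega(u)\le\omega(u,P)$. Conversely, if $[a,b]$ is accepted, then the argument of $T_D$ has absolute value below $1+\eps$ for every $x\in P$. This gives $\omega(u,P)\le(1+\eps)(b-a)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
We first prove a lower bound for a communication game, and then embed the game in a dynamic stream of points.

\subsection{A Pointer Game}
Fix positive integers $t_1,\ldots,t_p$ and $b_1,\ldots,b_p$, and let $t_{p+1}=2$. Consider a rooted tree with levels $1,\ldots,p+1$, where the root is on level $1$. A node on level $r\le p$ has one child for each pair $(j,i)$ with $0\le j<t_r$ and $1\le i\le b_r$. We call $j$ the \emph{layer} of the child.

Each node $v$ on level $r$ has an independent uniform \emph{label} $X_v\in\{0,\ldots,t_r-1\}$. Thus an internal node points to a layer of its children, and a leaf holds a bit. The root is \emph{live}, and the children in layer $X_v$ of a live node $v$ are live. Level $r$ has $N_r=b_1\cdots b_{r-1}$ live nodes, which we order lexicographically by their indices $(i_1,\ldots,i_{r-1})$.

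There are $p+1$ players. Player $r$ sees all labels on level $r$. For each internal node $v$ on level $r$, live or not, this player also sees all labels in the subtrees of the children of $v$ in layers $j>X_v$. In each of $p$ rounds, the players write on a shared blackboard in the order $p+1,p,\ldots,1$. The messages have fixed lengths, with total $S$. At the end, a referee sees the blackboard and the labels of all internal nodes, and guesses the labels of the live leaves.

\begin{theorem}\label{thm:game}
Let $\kappa=147^{2^p}$, and suppose $t_r>\kappa$ for all $r\le p$. If the expected fraction of correct guesses is at least $\frac23$, then
\[
S\ge\kappa^{-2}\min_{1\le r\le p}t_r\,b_1\cdots b_r.
\]
This holds even for protocols with public randomness.
\end{theorem}

By averaging we may assume that the protocol is deterministic. Let $\Pi_r$ be the transcript of the first $r$ rounds. Let $X_r$ denote all labels on level $r$, and define $X_{<r}$ and $X_{>r}$ similarly. Let $L^r_1,\ldots,L^r_{N_r}$ be the labels of the live nodes on level $r$. We measure how much the first $r-1$ rounds reveal about them by
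\[
\eta_r=\avg_{k\le N_r}\ \bias\big(L^r_k\ \big|\ \Pi_{r-1},X_{<r},X_{>r},L^r_{<k}\big).
\]
Also let
\[
\sigma=\max_{1\le r\le p}\max\left\{\frac1{t_r},\ \sqrt{\frac{S}{t_rN_{r+1}}}\right\}.
\]

\begin{lemma}\label{lem:round}
For $1\le r\le p$, we have $\eta_{r+1}\le3\sqrt{\sigma+2\eta_r}$.
\end{lemma}
\begin{proof}
Write $t=t_r$, $b=b_r$, $N=N_r$, $\tau=t_{r+1}$, $\Pi=\Pi_r$ and $J_k=L^r_k$. Let $Y_{k,j,i}$ be the label of child $(j,i)$ of the $k$th live node on level $r$. We write $Y_k$ for all these labels with first index $k$, and $Y_{k,>j}$ and $Y_{k,\ge j}$ for those in the indicated layers. Let $E$ consist of $X_{<r}$, $X_{>r+1}$, and the labels of the nodes on level $r+1$ whose parents are not live. Given $(E,X_r)$, the entries of $Y$ are independent and uniform.

Let $M$ be the part of $\Pi$ written before player $r$ speaks in round $r$. The inputs of players $r+1,\ldots,p+1$ are functions of $X_{>r}$, so $M$ is a function of $(\Pi_{r-1},X_{>r})$. Define the hybrid
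\[
C_k=\Big(E,\ M,\ (J_{k'},Y_{k',\ge J_{k'}})_{k'<k},\ (Y_{k'})_{k'>k}\Big).
\]

\begin{claim}\label{claim:indep}
Given $(C_k,J_k,Y_{k,>J_k})$, the array $Y_k$ is independent of $(X_r,\Pi)$.
\end{claim}
\begin{proof}
Fix values of $C_k$, $J_k$, $Y_{k,>J_k}$, $X_r$ and $\Pi$ that occur together with positive probability. Players $1,\ldots,r-1$ see no entry of $Y$, and player $r$ sees only the entries $Y_{k',>J_{k'}}$ for $k'\le N$. Thus the inputs of players $1,\ldots,r$ are fixed, and their messages put no further condition on $Y$.

The conditional law of $Y$ is therefore uniform on the arrays with two properties. They agree with the revealed entries, and they make each of players $r+1,\ldots,p+1$ write the recorded messages in response to the recorded blackboard. The inputs of these players are determined by $(E,Y)$, and all their messages in $\Pi$ lie in the prefix $M$. So this set of arrays is determined by $(C_k,J_k,Y_{k,>J_k})$.
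\end{proof}

Order the entries of $Y_k$ by decreasing $j$ and then by increasing $i$. Let $Y^\prec_{k,j,i}$ be the entries of $Y_k$ that precede $Y_{k,j,i}$. For $0\le\ell,j<t$, define
\[
e_k(\ell,j)=\Pr[J_k=\ell]\cdot\avg_{i\le b}\ \bias\big(Y_{k,j,i}\ \big|\ C_k,Y^\prec_{k,j,i},J_k=\ell\big).
\]
If $j\le\ell$, the conditioning includes $Y_{k,>\ell}$. By Claim~\ref{claim:indep}, adding $(X_r,\Pi)$ to the conditioning then leaves the bias unchanged. We use this in the next two steps.

\smallskip\noindent\textbf{The live layers.}
The live labels on level $r+1$ are the $Y_{k,J_k,i}$, ordered by $(k,i)$. In the definition of $\eta_{r+1}$, such a label is conditioned on $\Pi$, $X_{\le r}$, $X_{>r+1}$ and the earlier live labels. All of these are determined by $(C_k,Y^\prec_{k,J_k,i},X_r,\Pi)$. Hence
\begin{equation}\label{eq:live}
\eta_{r+1}\le\avg_k\sum_je_k(j,j).
\end{equation}

\smallskip\noindent\textbf{The lower layers.}
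Let $G=(E,X_r,(Y_{k,\ge J_k})_{k\le N})$. Given $G$, the entries $Y_{k,j,i}$ with $j<J_k$ are independent and uniform. Reveal them by decreasing $k$, and within each $k$ in the order above. When $Y_{k,j,i}$ is reached, knowing $G$, $\Pi$ and the entries revealed so far is the same as knowing $(C_k,Y^\prec_{k,j,i},X_r,\Pi)$. The chain rule gives
\[
S\ge I(\Pi;Y\mid G)=\sum_{k,j,i}\ \sum_{\ell>j}\Pr[J_k=\ell]\Big(\log\tau-H\big(Y_{k,j,i}\ \big|\ C_k,Y^\prec_{k,j,i},X_r,\Pi,J_k=\ell\big)\Big).
\]
The weights $\Pr[J_k=\ell]$ in this sum total at most $Ntb=t_rN_{r+1}$. By~\eqref{eq:pinsker} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lowerlayers}
\avg_{k,j}\sum_{\ell>j}e_k(\ell,j)\le\sqrt{\frac S{Ntb}}\le\sigma.
\end{equation}

\smallskip\noindent\textbf{Comparing the two.}
It remains to show that $e_k(\ell,j)$ hardly depends on $\ell$. Fix $k$, and let
\[
\mu_\ell(c,y)=\Pr[C_k=c,\,Y_k=y,\,J_k=\ell],\qquad\mu=\sum_\ell\mu_\ell.
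\]
For a signed measure $\nu$ on the values of $(C_k,Y_k)$, define
\[
F_j(\nu)=\avg_{i\le b}\ \frac12\sum_{c,y',a}\Big|\nu\big(C_k=c,\,Y^\prec_{k,j,i}=y',\,Y_{k,j,i}=a\big)-\frac1\tau\,\nu\big(C_k=c,\,Y^\prec_{k,j,i}=y'\big)\Big|.
\]
This is a seminorm with $F_j(\nu)\le\norm\nu_1$, and $e_k(\ell,j)=F_j(\mu_\ell)$. Put $\theta_{k,j}=F_j(\mu)\in[0,1]$ and $\beta_{k,\ell}=\norm{\mu_\ell-\mu/t}_1$. Then
\begin{equation}\label{eq:compare}
\left|e_k(\ell,j)-\theta_{k,j}/t\right|\le\beta_{k,\ell}.
\end{equation}
Moreover, $\sum_\ell\beta_{k,\ell}=2\bias(J_k\mid C_k,Y_k)$. The pair $(C_k,Y_k)$ is a function of $(\Pi_{r-1},X_{<r},X_{>r},J_{<k})$, so $\avg_k\sum_\ell\beta_{k,\ell}\le2\eta_r$.

Let $\zeta=\sigma+2\eta_r$. Substituting~\eqref{eq:compare} into~\eqref{eq:live} and~\eqref{eq:lowerlayers} gives
\[
\eta_{r+1}\le\avg_{k,j}\theta_{k,j}+2\eta_r
\qquad\text{and}\qquad
\avg_{k,j}\frac{t-1-j}{t}\,\theta_{k,j}\le\zeta.
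\]
The fraction of layers with $(t-1-j)/t<\sqrt\zeta$ is at most $\sqrt\zeta+1/t\le\sqrt\zeta+\sigma$. By the second inequality, the other layers contribute at most $\sqrt\zeta$ to $\avg_{k,j}\theta_{k,j}$. Therefore $\eta_{r+1}\le2\sqrt\zeta+\zeta$. This proves the lemma if $\zeta\le1$, and otherwise it holds because $\eta_{r+1}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Since $1/t_r<1/\kappa$ for all $r\le p$, it suffices to show that $\sigma\ge1/\kappa$. We may assume $\sigma\le1$. Let $\zeta_r=\sigma+2\eta_r$. The root label is independent of the other labels, so $\eta_1=0$ and $\zeta_1=\sigma$. Lemma~\ref{lem:round} gives $\zeta_{r+1}\le\sigma+6\sqrt{\zeta_r}\le7\sqrt{\zeta_r}$, and hence
\[
\zeta_{p+1}\le49\,\sigma^{1/2^p}.
\]
The guesses of the referee are functions of $(\Pi_p,X_{\le p})$, so $\eta_{p+1}\ge\frac16$ and $\zeta_{p+1}\ge\frac13$. Thus $\sigma\ge147^{-2^p}$.
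\end{proof}

\subsection{Kernels and Directional Widths}
We now map the leaves of the tree to integer points. Given positive integers $m_1,\ldots,m_p$, take
\[
t_r=4m_r^2,\qquad b_r=m_r^{d-1},\qquad W_r=\prod_{r'=r+1}^p2m_{r'}.
\]
Here $W_r$ is defined for $0\le r\le p$, with $W_p=1$. Identify the index $i_r$ with a vector in $\{0,\ldots,m_r-1\}^{d-1}$. For the leaf $v$ with path $(j_1,i_1),\ldots,(j_p,i_p)$, define
\[
y_v=\sum_{r=1}^p2W_r\,i_r,\qquad a_v=\sum_{r=1}^pW_r^2\,j_r,\qquad x_v=\big(y_v,\ a_v-\norm{y_v}^2\big)\in\mathbb Z^d.
\]
We have $2W_r(m_r-1)\le W_{r-1}-W_r$ and $W_r^2(t_r-1)=W_{r-1}^2-W_r^2$. Telescoping gives, for $0\le r\le p$,
\begin{equation}\label{eq:tails}
\sum_{r'>r}2W_{r'}\,i_{r'}\in[0,W_r-1]^{d-1},\qquad\sum_{r'>r}W_{r'}^2\,j_{r'}\in[0,W_r^2-1].
\end{equation}
In particular, distinct leaves have distinct points.

Say that a leaf \emph{survives} if, for every $r\le p$, its layer $j_r$ is at most the label of its ancestor on level $r$. Live leaves survive. The next lemma shows that each of them is extreme among the survivors, with a margin.

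\begin{lemma}\label{lem:exposed}
Let $v$ be a live leaf, and let $u_v=(2y_v,1)$. Every surviving leaf $v'\ne v$ satisfies $\ip{u_v}{x_{v'}}\le\ip{u_v}{x_v}-1$.
\end{lemma}
\begin{proof}
Expanding the inner products gives
\[
\ip{u_v}{x_{v'}}-\ip{u_v}{x_v}=a_{v'}-a_v-\norm{y_{v'}-y_v}^2.
\]
Let $r$ be the first level with $(j'_r,i'_r)\ne(j_r,i_r)$. The common ancestor on level $r$ has label $j_r$, so $j'_r\le j_r$.

If $i'_r=i_r$, then $j'_r<j_r$, and~\eqref{eq:tails} gives $a_{v'}-a_v\le-W_r^2+(W_r^2-1)=-1$. If $i'_r\ne i_r$, then~\eqref{eq:tails} gives $a_{v'}-a_v\le W_r^2-1$. In that case $y_{v'}$ and $y_v$ differ by at least $2W_r-(W_r-1)\ge W_r$ in some coordinate, so the difference is again at most $-1$.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $C=C(d)$ such that the following holds whenever $\log\frac1\eps\ge C(d+1)^p$, $U\ge1/\eps$ and $n\ge\eps^{-(d+1)/2}$. Suppose that a $p$-pass algorithm is given a direction $u$ after its last pass, and returns a $(1\pm\eps)$-approximation of $\omega(u,P)$ with probability at least $\frac23$. Then it uses at least
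\[
2^{-C2^p}\,\eps^{-\gamma_p}
\]
bits of space. The same bound holds for algorithms that output an $\eps$-kernel with probability at least $\frac23$. It holds even if each point is inserted at most once.
\end{theorem}
\begin{proof}
A kernel answers every directional width query, so we consider only the query problem.

\smallskip\noindent\textbf{Parameters.}
Let $s=(4d\eps)^{-\gamma_p}$ and $m_r=\lfloor s^{q^r/2}/2\rfloor$. Since $\gamma_p\ge\frac12$ and $q^p(d+1)^p=2^p$, a large enough $C$ ensures that $s^{q^p}>4\kappa$. Then $m_r\ge s^{q^r/2}/4$ and $\kappa<s^{q^r}/4\le t_r\le s^{q^r}$. Hence
\begin{equation}\label{eq:range}
W_0^2=t_1\cdots t_p\le s^{1/\gamma_p}=\frac1{4d\eps}.
\end{equation}
Also $\frac{d-1}2(q+\cdots+q^r)=1-q^r$, so for every $r\le p$,
\begin{equation}\label{eq:budget}
t_r\,b_1\cdots b_r\ge4^{-dp}\,s^{q^r}s^{1-q^r}=4^{-dp}s.
\end{equation}

\smallskip\noindent\textbf{The stream.}
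Player $p+1$ inserts an anchor $o=(0,\ldots,0,-dW_0^2)$ and the points $x_v$ of all leaves with label $1$. Players $p,p-1,\ldots,1$ then act in turn. For each node $w$ on level $r$, player $r$ deletes all remaining points whose leaves lie in the subtree of a child of $w$ in a layer $j>X_w$. Whether such a point remains depends only on labels in that subtree, which the player sees. The final set $P$ consists of $o$ and the points of the surviving leaves with label $1$.

By~\eqref{eq:tails} and~\eqref{eq:range}, a fixed translation moves all points into $\{0,\ldots,U\}^d$. There are at most $1+W_0^{d+1}\le n$ of them. The players simulate each pass in one round, by writing the memory of the algorithm on the blackboard. If the algorithm uses $S_0$ bits, then $S=p(p+1)S_0$.

\smallskip\noindent\textbf{The referee.}
Let $v$ be a live leaf. Every leaf $v'$ satisfies
\[
\ip{u_v}{x_{v'}}=\norm{y_v}^2+a_{v'}-\norm{y_{v'}-y_v}^2\ge-(d-1)W_0^2,
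\]
so the anchor minimizes $\ip{u_v}{\cdot}$ over $P$. Let $A_v=\ip{u_v}{x_v-o}$, which is at most $2dW_0^2\le1/(2\eps)$. By Lemma~\ref{lem:exposed}, we have $\omega(u_v,P)=A_v$ if $X_v=1$, and $\omega(u_v,P)\le A_v-1$ otherwise. Since $(1-\eps)A_v>(1+\eps)(A_v-1)$, a correct answer to the query $u_v$ determines $X_v$.

The referee knows the live leaves, and runs each of these queries on a copy of the final memory. Each guess is correct with probability at least $\frac23$. Theorem~\ref{thm:game} and~\eqref{eq:budget} give
\[
S_0\ge\frac{s}{p(p+1)\,4^{dp}\,\kappa^2}\ge2^{-C2^p}\eps^{-\gamma_p}
\]
for a large enough $C$.
\end{proof}

\begin{corollary}\label{cor:passes}
Computing an $\eps$-kernel of a dynamic stream in $\tO(\eps^{-(d-1)/2})$ bits takes $\Theta(\log\log\frac1\eps)$ passes.
\end{corollary}
\begin{proof}
The upper bound is in Theorem~\ref{thm:upper}. For the lower bound, let $\eps$ be small, take $n,U=\poly(1/\eps)$ as in Theorem~\ref{thm:lower}, and put $\Lambda=\log\frac1\eps$. Suppose $(d+1)^p\le\sqrt\Lambda$. Since $\gamma_p\ge\frac{d-1}2+\frac{q^p}2$, that theorem shows that the space is at least $\eps^{-(d-1)/2}\,2^{\Lambda'}$, where
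\[
\Lambda'=\frac{q^p\Lambda}2-C2^p=2^p\left(\frac{\Lambda}{2(d+1)^p}-C\right)\ge\frac{\sqrt\Lambda}2-C.
\]
The factor $2^{\Lambda'}$ grows faster than every polynomial in $\log(nU/\eps)$.
\end{proof}

\subsection{Width, Diameter and Enclosing Ball}
In one pass, the referee can continue the stream. A few more insertions then turn a directional width query into a question about a single extent measure.

\begin{theorem}\label{thm:scalar}
Any one-pass algorithm on dynamic streams that approximates the width, the diameter, or $\rad(P)$ within a factor $1\pm\eps$ with probability at least $\frac23$ uses $\Omega(\eps^{-(d+1)/2})$ bits. This holds already for some $U=O(1/\eps)$ and $n=O(\eps^{-(d+1)/2})$.
\end{theorem}
\begin{proof}
We may assume that $\eps$ is small. Let $t=\lfloor1/(200\eps)\rfloor$. Choose $b=\Theta(t^{(d-1)/2})$ unit vectors $u_1,\ldots,u_b$ at pairwise distance at least $2/\sqrt t$, so that $\ip{u_i}{u_{i'}}\le1-2/t$ for $i\ne i'$. Play the game with $p=1$, $t_1=t$ and $b_1=b$, and map leaf $(j,i)$ to the point $(1+j/t)u_i$. We first work with real coordinates.

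Player $2$ inserts the points with label $1$. Player $1$ deletes those in layers above the root label $J$. To guess the label of leaf $(J,i)$, let $u=u_i$ and $a=1+J/t$. The referee must decide whether the point $au$ is present. Every other remaining point $x$ satisfies
\begin{equation}\label{eq:others}
\norm x\le a<2,\qquad\ip ux\le a-1/t.
\end{equation}

\smallskip\noindent\textbf{Diameter and enclosing ball.}
The referee inserts $-10u$. If $au$ is present, the diameter is at least $10+a$ and the radius is at least $(10+a)/2$. Suppose it is absent, and let $c=\frac{10-a}2+\frac1{4t}>a$. By~\eqref{eq:others}, each remaining point of the players satisfies $\norm{x+cu}^2\le(a+c)^2-2c/t$, and so
\[
\norm{x+cu}\le a+c-\frac1{2t}=\frac{10+a}2-\frac1{4t}.
\]
The point $-10u$ is at exactly this distance from $-cu$. Thus the radius is at most $\frac{10+a}2-\frac1{4t}$, and the diameter is at most twice that.

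\smallskip\noindent\textbf{Width.}
Let $e_1,\ldots,e_{d-1}$ be an orthonormal basis of $u^\perp$. The referee inserts the points $-2u\pm4d\,e_l$. If $au$ is absent, then~\eqref{eq:others} shows that the width in direction $u$ is at most $a+2-1/t$. Suppose it is present. Up to sign, every unit vector has the form $w=\alpha u+w'$ with $\alpha\ge0$ and $w'\perp u$. One of the new points has inner product at most $-2\alpha-4\norm{w'}$ with $w$. So the width in direction $w$ is at least
\[
(a+2)\alpha+4\norm{w'}\ge(a+2)(\alpha+\norm{w'})\ge a+2.
\]

\smallskip\noindent\textbf{Rounding.}
For each measure, the two cases are separated by a gap of at least $1/(4t)$ at a known threshold of at most $12$. Round all points to the grid $\frac1{100dt}\mathbb Z^d$. This changes each measure by at most $1/(50t)$, and leaves a gap of at least $1/(5t)>24\eps$. A $(1\pm\eps)$-approximation therefore determines the label. After scaling and translation, all points lie in $\{0,\ldots,U\}^d$ with $U=O(t)$. Theorem~\ref{thm:game} now gives a space bound of $\Omega(tb)=\Omega(\eps^{-(d+1)/2})$.
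\end{proof}

\end{document}
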